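\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,esint}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\e}{\varepsilon}
\newcommand{\BMO}{\mathrm{BMO}^{-1}}
\newcommand{\VMO}{\mathrm{VMO}^{-1}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[defi]{Remark}

\begin{document}

\title[Weak stability for the Navier-Stokes equations]{Weak stability of global solutions to the Navier-Stokes equations under locally two-dimensional perturbations}
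\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider divergence free vector fields converging in the sense of distributions to a field which generates a global smooth solution to the three-dimensional Navier-Stokes equations. We show that they eventually generate global solutions, which converge, provided the perturbation is asymptotically two-dimensional at each point and each scale, in a direction which may depend on both. The sequence need only be bounded in a large critical space of Morrey type. In particular, the theorem of Bahouri and Gallagher holds without their assumption on the profiles, and in $\dot B^{-1+2/p,1/p}_{p,q}$ for all $p<\infty$ and $q\le1$ instead of $p=1$ and $q<1$. This range is optimal: the convergence of the solutions fails if $p=\infty$ or $q>1$, and it fails in $\BMO$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

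\subsection{Setting of the problem}
We study the incompressible Navier-Stokes equations in $\R^3$, with no external force, in the integral form
$$
{\rm (NS)}\qquad u=e^{t\Delta}u_0+B(u,u),\qquad
B(u,v)(t):=-\int_0^te^{(t-s)\Delta}\PP\dive(u\otimes v)(s)\,ds .
$$
Here $\PP$ is the Leray projector and $\dive u_0=0$. The equations are invariant under rotations and under
$$
\Lambda_{\lambda,y}u(t,x):=\lambda u(\lambda^2t,y+\lambda x),\qquad \lambda>0,\ y\in\R^3 .
$$
By a \emph{solution} on $(0,T]$ we mean a solution of (NS) with finite Koch-Tataru norm
$$
\|u\|_{\cE_T}:=\sup_{0<t\le T}\sqrt t\,\|u(t)\|_{L^\infty}
+\sup_{x,\ R^2\le T}\Big(R^{-3}\int_0^{R^2}\!\!\int_{B_R(x)}|u|^2\Big)^{\frac12}.
$$
Solutions are smooth for $t>0$. The space $\BMO$ is normed by $\|e^{t\Delta}f\|_{\cE_\infty}$, and $\VMO$ is the closure of the Schwartz class in it.

Call a divergence free field $f$ \emph{admissible} if $\|e^{t\Delta}f\|_{\cE_T}\to0$ as $T\to0$. This holds for instance if $f\in\VMO+L^\infty$. By \cite{KT}, the Picard iterates of an admissible $f$ converge in $\cE_T$ for small $T$, and their limit is the only solution such that $\|u\|_{\cE_T}\to0$ as $T\to0$. We call it the \emph{strong solution}. The theory of bounded solutions \cite{GIM,LR} extends it uniquely up to a maximal time $T^*(f)$, and $\|u(t)\|_{L^\infty}\ge c(T^*-t)^{-1/2}$ if $T^*<\infty$. We denote by $\cG$ the set of admissible fields with $T^*=\infty$.

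The set $\cG\cap\VMO$ is open among divergence free fields for the norm of $\VMO$ (\cite{ADT}; see \cite{GIP} for Besov spaces). H.~Bahouri and I.~Gallagher \cite{BG} asked what remains of this for weak convergence. They observed that some restriction is needed. Indeed, rescaled copies of any test field tend weakly to $0\in\cG$, so an unrestricted statement would settle the global regularity problem. To our knowledge that problem is still open; the recent blow-up constructions (see \cite{LeiRen}) use an external force.

The answer given in \cite{BG} involves the spaces $\cB_{p,q}:=\dot B^{-1+\frac2p,\frac1p}_{p,q}$, where
$$
\|f\|_{\dot B^{s,s'}_{p,q}}:=\big\|2^{ks+js'}\|\Delta_k^h\Delta_j^vf\|_{L^p}\big\|_{\ell^q(\ZZ^2)}
$$
and $\Delta^h_k$, $\Delta_j^v$ are the Littlewood-Paley blocks in $x_h=(x_1,x_2)$ and in $x_3$. Elements of these spaces are always taken equal to the sum of their blocks.

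\begin{defi}\label{defosc}
A sequence $(f_n)$ is \emph{anisotropically oscillating} if, for every $N$,
$$
\lim_{n\to\infty}\ \sup_{|j-k|\le N}2^{-k}\|\Delta_k^h\Delta_j^vf_n\|_{L^\infty}=0 .
$$
\end{defi}

This is Assumption~1 of \cite{BG}, understood along every subsequence, with the Lebesgue exponent $\infty$. By Bernstein's inequality this exponent gives the weakest condition.

The main theorem of \cite{BG} reads as follows. Let $(u_{0,n})$ be bounded in $\cB_{1,q}$ with $q<1$, and converge in the sense of distributions to $u_0\in\cB_{1,q}\cap\cG$. Suppose that $(u_{0,n}-u_0)$ is anisotropically oscillating, and that certain terms of its profile decomposition vanish on a horizontal plane (Assumption~2 there). Then $u_{0,n}\in\cG$ for large $n$. Bahouri, Chemin and Gallagher \cite{BCG} later replaced these two hypotheses by \emph{rescaled weak convergence}: $\Lambda_{\lambda_n,y_n}(u_{0,n}-u_0)\to0$ in the sense of distributions, for all sequences $(\lambda_n,y_n)$. Their theorem is also set in $\cB_{1,q}$ with $q<1$, a restriction which they describe as technical.

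Three questions arise. Is anisotropic oscillation alone sufficient? What is the true range of $(p,q)$? Can the fixed vertical direction be replaced by a geometric condition, as suggested in \cite{BG}? We answer all three.

\subsection{Main results}
We work in the following rotation invariant spaces.

\begin{defi}
Let $4\le p<\infty$ and $\frac1p+\frac1r=\frac12$. The space $X_p$ consists of the tempered distributions $f$ such that
$$
\|f\|_{X_p}:=\sup_{x\in\R^3,\ R>0}R^{-\frac1p}\,\|e^{t\Delta}f\|_{L^r((0,R^2);L^p(B_R(x)))}<\infty .
$$
\end{defi}

This norm is invariant under $\Lambda_{\lambda,y}$. Let $\dot M^{2,3}$ be the Morrey space with norm $\sup_{x,R}R^{-1/2}\|f\|_{L^2(B_R(x))}$. We check in Appendix~\ref{appspaces} that
\begin{equation}\label{embed}
\begin{gathered}
\cB_{p_1,q}\subset X_p\quad(1\le p_1\le p,\ q\le1),\qquad
\dot B^{-1+\frac3p}_{p,\infty}(\R^3)\subset X_p,\\
L^\infty(\R_{x_3};L^2(\R^2))\subset\dot M^{2,3}\subset X_4 .
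\end{gathered}
\end{equation}
To measure how far a field is from being locally two-dimensional, we set
\begin{equation}\label{defD}
D(f):=\sup_{t>0,\ x\in\R^3}\ \inf_{|\nu|=1}\ t\fint_{B_{\sqrt t}(x)}|\nu\cdot\nabla e^{t\Delta}f| .
\end{equation}
The direction $\nu$ is chosen after the point and the scale. In particular $D(f)\lesssim\|\partial_3f\|_{\dot B^{-2}_{\infty,\infty}}$.

\begin{thm}\label{main}
Let $4\le p<\infty$. Let $(u_{0,n})$ be a sequence of divergence free fields, bounded in $X_p$ and converging in the sense of distributions to $u_0\in\cG\cap\VMO$. Assume that
$$
D(u_{0,n}-u_0)\to0 .
$$
Then for $n$ large enough {\rm(NS)} has a global solution $u_n$ with data $u_{0,n}$. The sequence $(u_n)$ is bounded in $\cE_\infty$ and converges, locally uniformly in $(0,\infty)\times\R^3$, to the strong solution with data $u_0$. Whenever $u_{0,n}$ is admissible, $u_n$ is its strong solution, so that $u_{0,n}\in\cG$.
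\end{thm}

In the scale of \cite{BG,BCG} this gives the following statement.

\begin{thm}\label{besov}
Let $1\le p<\infty$ and $0<q\le1$. Let $(u_{0,n})$ be a sequence of divergence free fields, bounded in $\cB_{p,q}$ and converging in the sense of distributions to $u_0\in\cB_{p,q}\cap\cG$. Assume that $(u_{0,n}-u_0)$ is anisotropically oscillating, or only that $D(u_{0,n}-u_0)\to0$. Then $u_{0,n}\in\cG$ for large $n$, and all the conclusions of Theorem~{\rm\ref{main}} hold.
\end{thm}

\begin{rmk}
For data in $\cB_{p,1}$, the strong solution is the solution constructed in \cite{BG} and has the same life span (Appendix~\ref{appprop}). For $p=1$ the solutions of Theorem~\ref{besov} therefore belong to the class $\mathcal S_{1,1}(\infty)$ of \cite{BG}. Moreover, rescaled weak convergence implies $D(u_{0,n}-u_0)\to0$ (Lemma~\ref{lem2d}). So Theorem~\ref{besov} contains the weak stability theorems of both \cite{BG} and \cite{BCG}.
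\end{rmk}

One would like to reach $\BMO$, or at least all the spaces $\cB_{p,q}$. Neither is possible.

\begin{thm}\label{sharp}
{\rm(i)} Let $0<q\le1$, let $\varphi$ be any divergence free Schwartz field, and let $v$ be its strong solution. There is an anisotropically oscillating sequence $(f_n)$ of divergence free fields in $C_c^\infty(\R^3)$, bounded in $\cB_{\infty,q}\subset\BMO$ and tending to $0$ in the sense of distributions, such that $D(f_n)\to0$, $\liminf T^*(f_n)\ge T^*(\varphi)$, and the strong solutions converge to $v$ uniformly on $[\tau,T]\times\R^3$ whenever $0<\tau<T<T^*(\varphi)$.

{\rm(ii)} Let $1\le p\le\infty$ and $1<q\le\infty$. There is an anisotropically oscillating sequence in $\cG\cap C_c^\infty(\R^3)$, tending to $0$ in $\cB_{p,q}$ and in the sense of distributions, whose strong solutions converge locally uniformly in $(0,\infty)\times\R^3$ to a nonzero solution.
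\end{thm}

\begin{rmk}
Thus the statement of Theorem~\ref{besov} is true if and only if $p<\infty$ and $q\le1$. What is disproved outside this range is the convergence of the solutions; no blow-up is constructed. However, by (i), the uniform bound on $\sqrt t\|u_n(t)\|_{L^\infty}$ alone, for sequences bounded in $\BMO$ or in $\cB_{\infty,q}$, would imply global regularity for all Schwartz data.
\end{rmk}

The proof of Theorem~\ref{main} also gives a large data result with no reference to a sequence.

\begin{cor}\label{threshold}
For all $4\le p<\infty$ and $M>0$ there are $\e>0$ and $C>0$ with the following property. Any divergence free $u_0$ with $\|u_0\|_{X_p}\le M$ and $D(u_0)\le\e$ generates a global solution such that $\|u\|_{\cE_\infty}\le C$. If $u_0$ is admissible, then $u_0\in\cG$.
\end{cor}

\begin{rmk}
Data varying slowly in one fixed direction are treated in \cite{CG,CGZ,LZ}. In \cite{LZ} the smallness condition is explicit, which ours is not. Corollary~\ref{threshold} allows the direction to turn. For example, take any $A\in C_c^\infty(\R^2\times\mathbb T;\R^3)$ and, with $\theta$ the polar angle of $x_h$, consider the thin rings
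$$
u_0^\delta=\curl\Big[A\Big(\frac{|x_h|-1}\delta,\frac{x_3}\delta,\theta\Big)\Big].
$$
They are bounded in $\dot M^{2,3}$. Rescaled at a scale comparable to $\delta$, they converge along subsequences to fields invariant along a tangent to the circle. At much smaller or much larger scales they tend weakly to zero. By Lemma~\ref{lem2d}, $u_0^\delta\in\cG$ for small $\delta$, whatever the size of $A$.
\end{rmk}

\subsection{Notation}
We write $B_R(x)$ for a ball, $\fint$ for an average, and $a\lesssim b$ for $a\le Cb$. For a field $u(t,x)$ we set $u^\sharp(t,x):=\sqrt t\,|u(t,x)|$. The kernel of $e^{t\Delta}\PP\dive$ is bounded by $C(\sqrt t+|x|)^{-4}$, see \cite{KT}. Therefore
\begin{equation}\label{oseen}
B(u,v)^\sharp(t)\le C\int_0^tQ_{t,s}*(u^\sharp v^\sharp)(s)\,\frac{ds}s,\qquad
Q_{t,s}(x):=\frac{\sqrt t}{(\sqrt{t-s}+|x|)^4}\,.
\end{equation}

\subsection{General scheme of the proof and organization of the paper}
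We neither decompose the data nor build an approximate solution. We compare $u_n^\sharp$ pointwise with an \emph{envelope} computed from the heat flow of the data, and we rescale around a point where the ratio first becomes too large. The envelope bound passes to the limit, and it forces the limit to be the strong solution of a weak limit of the rescaled data. That weak limit is either a copy of $u_0$ or a two-dimensional field, and in both cases the ratio is under control.

Rescaling and weak compactness were used in \cite{RS,JS,AB} to study minimal blow-up data, by means of energy estimates for weak solutions. The envelope replaces those estimates here. It is close in spirit to the frequency envelopes of \cite{Tao} and to the pointwise majorants in \cite{LR}.

Section~\ref{secenv} introduces the envelope and the profiles. Section~\ref{secevol} estimates the solution generated by each profile. Section~\ref{secglobal} proves a necessary and sufficient condition for a uniform envelope bound (Theorem~\ref{criterion}), and deduces the positive results. Theorem~\ref{sharp} is proved in Section~\ref{secsharp}. The appendices deal with anisotropic Besov spaces and with embeddings.

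\section{Envelope and profiles of the initial data}\label{secenv}

Fix $\sigma\in(0,\frac14]$; constants may depend on it. Set $h_f:=(e^{t\Delta}f)^\sharp$, and let $\cN_\sigma$ be the space defined by
$$
\|f\|_{\cN_\sigma}:=\sup_{x\in\R^3,\ 0<s\le t}\Big(\frac ts\Big)^{2\sigma}\fint_{B_{\sqrt t}(x)}h_f(s,y)\,dy<\infty .
$$
This is a Besov-Morrey space of the type studied in \cite{KY}. We show in Appendix~\ref{appspaces} that
\begin{equation}\label{XinN}
X_p\subset\cN_\sigma\quad\mbox{for}\quad\sigma=\frac1{2p}\,.
\end{equation}

Let $P_t(x):=t^{-\frac32}(1+|x|/\sqrt t)^{-\frac72}$. For $0<s\le t$ one has
\begin{equation}\label{Pt}
P_t*P_s\lesssim P_t\qquad\mbox{and}\qquad P_t*h_f(s)\lesssim(s/t)^{2\sigma}\|f\|_{\cN_\sigma}.
\end{equation}
For the first bound, take $t=1$ and consider $\int P_1(x-y)P_s(y)\,dy$. Where $|y|\le\max(1,|x|/2)$ we have $P_1(x-y)\lesssim P_1(x)$, and elsewhere $P_s(y)\lesssim P_1(x)$. The second bound follows by covering $\R^3$ with balls of radius $\sqrt t$.

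The semigroup property gives $h_f(t)\lesssim P_t*h_f(s)$ for $t/4\le s\le t/2$. Hence we can fix a constant $C_0$ such that the \emph{envelope}
$$
m_f(t):=C_0\int_0^t\Big(\frac ts\Big)^\sigma P_t*h_f(s)\,\frac{ds}s
$$
satisfies
\begin{equation}\label{hm}
h_f\le m_f\le C\|f\|_{\cN_\sigma}.
\end{equation}
The envelope is positive everywhere unless $f=0$, and $m_{\Lambda_{\lambda,y}f}(t,x)=m_f(\lambda^2t,y+\lambda x)$. We set
$$
\kappa(\theta):=\theta^\sigma(1-\theta)^{-\frac12},\qquad
\Omega_L(t,x):=[t/L,t]\times\overline{B_{L\sqrt t}(x)} .
$$
Note that $\kappa$ belongs to $L^1\cap L^{\frac43}((0,1),d\theta/\theta)$.

\begin{lem}\label{lemenv}
Let $f\in\cN_\sigma$ and $m=m_f$.

{\rm(i)} For $0<s<t$, one has $P_t*m(s)\lesssim(s/t)^\sigma m(t)$ and $Q_{t,s}*m(s)\lesssim\kappa(s/t)\,m(t)$.

{\rm(ii)} For $L\ge2$,
$$
\iint_{((0,t)\times\R^3)\setminus\Omega_L(t,x)}Q_{t,s}(x-y)\,m(s,y)\,dy\,\frac{ds}s\lesssim L^{-\sigma}m(t,x).
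$$

{\rm(iii)} If $v^\sharp\le Km$ on $(0,T]$, then $\|v\|_{\cE_T}\lesssim K\sup_{t\le T}\|m(t)\|_{L^\infty}$.

{\rm(iv)} If $\dive f=0$, then $f$ is admissible if and only if $\|h_f(t)\|_{L^\infty}\to0$ as $t\to0$. In that case $\|m(t)\|_{L^\infty}\to0$ as well.
\end{lem}

\begin{proof}
The first bound of (i) follows from the definition of $m$ and from $P_t*P_s\lesssim P_t$. For the second, note that $Q_{t,s}\le(1-s/t)^{-\frac12}P_{t-s}$, and that $P_{t-s}*P_s\lesssim P_t$ because $\max(s,t-s)\ge t/2$.

In (ii), the region $s<t/L$ is handled by the second bound of (i). If $|x-y|>L\sqrt t$, then $Q_{t,s}(x-y)\lesssim L^{-\frac12}P_t(x-y)$ and the first bound applies.

For (iii), let $\mu$ be the supremum in the statement. By (i), for $R^2\le T$,
$$
R^{-3}\int_0^{R^2}\!\!\int_{B_R(x)}|v|^2\lesssim K^2\mu\int_0^{R^2}\big(P_{R^2}*m(s)\big)(x)\,\frac{ds}s\lesssim K^2\mu^2 .
$$

Finally, \eqref{Pt} gives
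$$
\|m(t)\|_{L^\infty}\lesssim\int_0^1\theta^{-\sigma}\min\big(\|h_f(\theta t)\|_{L^\infty},\,\theta^{2\sigma}\|f\|_{\cN_\sigma}\big)\frac{d\theta}\theta\,.
$$
So $\|h_f(t)\|_{L^\infty}\to0$ implies $\|m(t)\|_{L^\infty}\to0$, and then $f$ is admissible by (iii). The converse is part of the definition.
\end{proof}

By \eqref{hm} and the identity $f=e^\Delta f-\Delta\int_0^1e^{t\Delta}f\,dt$, a bounded sequence of $\cN_\sigma$ is bounded in $\mathcal S'$. It therefore has convergent subsequences, and convergence in $\mathcal D'$ implies convergence in $\mathcal S'$. In that case the heat flows converge locally uniformly in $(0,\infty)\times\R^3$, with their derivatives. By Fatou's lemma, the norms of $\cN_\sigma$ and $X_p$ are lower semicontinuous for this convergence.

\begin{lem}\label{lemcomp}
Let $(f_n)$ be divergence free, bounded in $\cN_\sigma$, and converge to $f$ in the sense of distributions. Then $m_{f_n}\to m_f$ pointwise.

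Assume further that $u_n$ is a solution with data $f_n$ on $I=(0,T]$ or $I=(0,\infty)$, and that $u_n^\sharp\le Km_{f_n}$. Then a subsequence converges locally uniformly in $I\times\R^3$ to a solution $u$ with data $f$, such that $u^\sharp\le Km_f$. If $f$ is admissible, then $u$ is its strong solution and the whole sequence converges.
\end{lem}

\begin{proof}
The functions $h_{f_n}$ are uniformly bounded, so $P_t*h_{f_n}(s)\to P_t*h_f(s)$ pointwise. Dominated convergence and \eqref{Pt} give the first claim.

The $u_n$ are uniformly bounded for $t\ge\tau>0$. Duhamel's formula from time $\tau$ shows that they are equicontinuous for $t\ge2\tau$. So a subsequence converges locally uniformly to some $u$ with $u^\sharp\le Km_f$. In the integral defining $B(u_n,u_n)(t,x)$, the part over $\Omega_L(t,x)$ converges. The rest is $O(L^{-\sigma})$ uniformly in $n$, by Lemma~\ref{lemenv}(ii) and \eqref{hm}. Thus $u$ solves (NS). By Lemma~\ref{lemenv}(iii) its Koch-Tataru norm is finite, and by (iv) it is the strong solution when $f$ is admissible.
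\end{proof}

\begin{defi}
A \emph{profile} of a bounded sequence $(f_n)$ of $\cN_\sigma$ is a limit in the sense of distributions, along a subsequence, of $\Lambda_{\lambda_n,y_n}f_n$ for some $\lambda_n>0$ and $y_n\in\R^3$. A field $g$ is \emph{two-dimensional} if $\nu\cdot\nabla g=0$ for some unit vector $\nu$. Its three components may all be nonzero.
\end{defi}

\begin{lem}\label{lem2d}
Let $(f_n)$ be bounded in $\cN_\sigma$. Then $D(f_n)\to0$ if and only if all the profiles of $(f_n)$ are two-dimensional.
\end{lem}

\begin{proof}
The quantity $D$ is invariant under $\Lambda_{\lambda,y}$. If $D(f_n)\to0$ and $g$ is a profile, there is therefore a unit vector $\nu$ such that $\nu\cdot\nabla e^\Delta g=0$ on $B_1(0)$. This function is analytic, so it vanishes on $\R^3$. Since $e^\Delta$ is injective on $\mathcal S'$, we get $\nu\cdot\nabla g=0$.

Conversely, suppose that $D(f_n)>c>0$ along a subsequence. Choose $(t_n,x_n)$ at which the infimum in \eqref{defD} exceeds $c$. Any limit $g$ of $\Lambda_{\sqrt{t_n},x_n}f_n$ satisfies $\fint_{B_1(0)}|\nu\cdot\nabla e^\Delta g|\ge c$ for all unit vectors $\nu$, so it is not two-dimensional.
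\end{proof}

\section{Time evolution of each profile}\label{secevol}

\subsection{Comparison with the envelope}
We need a lemma of Gronwall type.

\begin{lem}\label{gronwall}
There is $\eta_0>0$ such that the following holds. Let $z,\beta\ge0$ on $(0,T]$, with $z$ bounded, and assume that
$$
z(t)\le z_0+\int_0^t\kappa(s/t)\big(\eta_0+\beta(s)\big)z(s)\frac{ds}s\,.
$$
Then $\sup z\le Cz_0\exp\big(C\int_0^T\beta^4\frac{ds}s\big)$.
\end{lem}

\begin{proof}
Choose $\eta_0$ with $\eta_0\int_0^1\kappa\,\frac{d\theta}\theta=\frac12$, and set $Z(t):=\sup_{s\le t}z(s)$. H\"older's inequality gives $Z(t)\le2z_0+C\big(\int_0^t\beta^4Z^4\frac{ds}s\big)^{1/4}$. Raise this to the fourth power and apply Gronwall's lemma.
\end{proof}

Let $f\in\cN_\sigma$ be admissible and nonzero, with strong solution $u$. For $0<t<T^*(f)$ we define
$$
\alpha(t):=\sqrt t\,\|u(t)\|_{L^\infty},\qquad
\rho(t):=\sup_x\frac{u^\sharp(t,x)}{m_f(t,x)},\qquad
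K(f):=\max\Big(1,\sup_{t<T^*(f)}\rho(t)\Big).
$$
We also set $K(0):=1$. The quantity $K$ is invariant under rotations and under $\Lambda_{\lambda,y}$. By \eqref{hm}, $K(f)<\infty$ implies $f\in\cG$.

\begin{lem}\label{lemrho}
There is $\eta>0$, depending only on $\sigma$, such that for $T<T^*(f)$,
\begin{equation}\label{rhobound}
\sup_{t\le T}\rho(t)\le C\exp\Big(C\int_0^T(\alpha(s)-\eta)_+^4\frac{ds}s\Big)<\infty .
\end{equation}
Moreover $\limsup_{t\to0}\rho(t)\le1$, and
\begin{equation}\label{volterra}
\rho(t)\le1+C\int_0^t\kappa(s/t)\,\alpha(s)\rho(s)\frac{ds}s\,.
\end{equation}
\end{lem}

\begin{proof}
Write $m=m_f$. If $v^\sharp\le2m$ on $(0,t_0]$, then \eqref{oseen} and Lemma~\ref{lemenv}(i) give
$$
\big(e^{t\Delta}f+B(v,v)\big)^\sharp\le\Big(1+C\sup_{s\le t_0}\|m(s)\|_{L^\infty}\Big)m .
$$
By Lemma~\ref{lemenv}(iv), the right-hand side is at most $2m$ if $t_0$ is small. So all the Picard iterates are bounded in this way, and $u^\sharp\le2m$ on $(0,t_0]$.

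It follows that for $\e>0$ the function $\rho_\e(t):=\sup_xu^\sharp/(m+\e t^\sigma)$ is bounded on $(0,T]$. Since $\|Q_{t,s}\|_{L^1}s^\sigma=C\kappa(s/t)t^\sigma$, the second bound of Lemma~\ref{lemenv}(i) also holds for $m+\e t^\sigma$. By \eqref{oseen}, $\rho_\e$ therefore satisfies \eqref{volterra}, with $C$ independent of $\e$. Write $\alpha\le\eta+(\alpha-\eta)_+$, apply Lemma~\ref{gronwall}, and let $\e\to0$. This gives \eqref{rhobound} and \eqref{volterra}. Finally $\alpha(t)\to0$ as $t\to0$. Hence the integral in \eqref{rhobound} is finite, and \eqref{volterra} gives $\limsup_{t\to0}\rho\le1$.
\end{proof}

\subsection{The weak limit}
Auscher, Dubois and Tchamitchian \cite{ADT} proved that if $f\in\cG\cap\VMO$, then its strong solution satisfies $\sqrt t\|u(t)\|_{L^\infty}\to0$ as $t\to\infty$. The function $(\alpha-\eta)_+$ is then bounded, with compact support in $(0,\infty)$. By \eqref{rhobound},
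\begin{equation}\label{Ku0}
f\in\cG\cap\VMO\cap\cN_\sigma\quad\Longrightarrow\quad K(f)<\infty .
\end{equation}

\subsection{Two-dimensional profiles}
Global existence for plane flows in the class below is due to Gallagher and Planchon \cite{GP}. We need a uniform bound for three components, and we prove it by subtracting a Picard iterate, as in \cite{GIP,AB}.

\begin{prop}\label{prop2d}
Let $4\le p<\infty$ and $\sigma=1/(2p)$. Let $g$ be divergence free and two-dimensional, with $\|g\|_{X_p}\le M$. Then $g$ is admissible and $K(g)\le C_M$, where $C_M$ depends only on $M$ and $p$.
\end{prop}

\begin{proof}
After a rotation, $g$ does not depend on $x_3$. All Lebesgue norms in this proof are taken on $\R^2$. Letting $R\to\infty$ in the definition of $X_p$ shows that $V:=e^{t\Delta}g$ satisfies $\|V\|_{L^r(\R^+;L^p)}\lesssim M$. Since $\sqrt t\|V(t)\|_{L^\infty}\lesssim\|V\|_{L^r((t/4,t/2);L^p)}$, the field $g$ is admissible by Lemma~\ref{lemenv}(iv). By uniqueness, its strong solution $U$ does not depend on $x_3$.

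Fix $T<T^*(g)$. For $2<a<\infty$, let $Y_a:=L^{\bar a}((0,T);L^a)$ with $\frac1a+\frac1{\bar a}=\frac12$. Thus $Y_p=L^rL^p$ and $Y_r=L^pL^r$.

\smallskip\noindent
{\bf Step 1. $U$ belongs to $Y_p$.} The definition of the envelope gives
$$
t^{\frac1r}\big\|t^{-\frac12}m_g(t)\big\|_{L^p}\lesssim\int_0^t\Big(\frac st\Big)^\sigma s^{\frac1r}\|V(s)\|_{L^p}\frac{ds}s\,.
$$
By Young's inequality for the measure $ds/s$, we get $t^{-1/2}m_g\in Y_p$. Then \eqref{rhobound} shows that $U\in Y_p$, and that $U(t)\in L^p$ for $t>0$.

\smallskip\noindent
{\bf Step 2. A uniform bound in $Y_p$.} On functions of $x_h$, the operator $e^{t\Delta}\PP\dive$ maps $L^{a_1}$ to $L^{a_2}$ with norm at most $Ct^{-\frac12-\frac1{a_1}+\frac1{a_2}}$, for $a_1\le a_2$. The Hardy-Littlewood-Sobolev inequality in time then gives, uniformly in $T$,
\begin{equation}\label{bil}
\|B(v,w)\|_{Y_b}+\|B(w,v)\|_{Y_b}\lesssim\|v\|_{Y_p}\|w\|_{Y_a}
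\quad\mbox{if}\quad 0\le\frac1b-\frac1a\le\frac1p,\quad b>2 .
\end{equation}
Let $U_{-1}:=0$ and $U_{k+1}:=V+B(U_k,U_k)$. Each $U_k$ is bounded in $Y_p$ in terms of $k$ and $M$, and
$$
\begin{aligned}
U_{k+1}-U_k&=B(U_k-U_{k-1},U_k)+B(U_{k-1},U_k-U_{k-1}),\\
U-U_{k+1}&=B(U-U_k,U)+B(U_k,U-U_k).
\end{aligned}
$$
As $2<r\le p$, finitely many applications of \eqref{bil} lead from $Y_p$ to $Y_r$. So there is $k$, depending only on $p$, such that $\|U_k-U_{k-1}\|_{Y_r}\le C_M$ and $W:=U-U_k\in Y_p\cap Y_r$.

The product of elements of $Y_p$ and $Y_r$ lies in $L^2L^2$. Hence $F:=U_k\otimes U_k-U_{k-1}\otimes U_{k-1}$ satisfies $\|F\|_{L^2L^2}\le C_M$, and $W$ is the Duhamel solution of
$$
\partial_tW-\Delta W=-\PP\dive\big(W\otimes W+W\otimes U_k+U_k\otimes W+F\big),\qquad W(0)=0,
$$
where each tensor is in $L^2L^2$. Therefore $W\in C([0,T];L^2)\cap L^2\dot H^1$, and the energy identity holds. The term $W\otimes W$ does not contribute to it. Using $\|W\|_{L^r}\lesssim\|W\|_{L^2}^{2/r}\|\nabla W\|_{L^2}^{1-2/r}$, we find
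$$
\frac d{dt}\|W\|_{L^2}^2+\|\nabla W\|_{L^2}^2\lesssim\|U_k\|_{L^p}^r\|W\|_{L^2}^2+\|F\|_{L^2}^2 .
$$
Gronwall's lemma bounds $W$ in $L^\infty L^2\cap L^2\dot H^1\subset Y_p$. With $N(t):=\|U(t)\|_{L^p}$, we obtain
\begin{equation}\label{Nr}
\int_0^{T^*(g)}N(t)^r\,dt\le C_M .
\end{equation}

\smallskip\noindent
{\bf Step 3. The bound in $L^\infty$.} The usual fixed point argument in the subcritical space $L^p(\R^2)$ shows that $N$ is continuous, and that
\begin{equation}\label{localLp}
N(t+\tau)\le2N(t),\qquad\|U(t+\tau)\|_{L^\infty}\le C\tau^{-\frac1p}N(t)\qquad\mbox{for }0<\tau\le cN(t)^{-r}.
\end{equation}
Suppose that $t'<t$ and $N(t)\ge4^\ell N(t')>0$. For $0\le i<\ell$, let $s_i$ be the last time before $t$ at which $N=4^iN(t')$. By \eqref{localLp}, the interval $[s_i,s_i+cN(s_i)^{-r}]$ ends before $t$, and $N(s_i)\le N\le2N(s_i)$ on it. These intervals are thus disjoint, and each contributes at least $c$ to \eqref{Nr}. So $\ell\le C_M$.

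We have shown that $N(t)\le C_MN(t')$ for all $t'<t$. With \eqref{Nr} this gives $tN(t)^r\le C_M$. We may then apply \eqref{localLp} from time $(1-\theta)t$, with $\tau=\theta t$ and $\theta>0$ depending only on $M$ and $p$. This yields
$$
\alpha(t)\le C_M\,t^{\frac1r}N\big((1-\theta)t\big).
$$
So $\alpha$ is bounded by $C_M$ in $L^\infty\cap L^r(dt/t)$, hence in $L^4(dt/t)$ since $r\le4$. The proposition follows from \eqref{rhobound}.
\end{proof}

\section{Global regularity for the sequence}\label{secglobal}

\subsection{A necessary and sufficient condition}
The next result involves no anisotropy. It says that the quantity $K$ of a sequence is determined by its profiles, taken one at a time.

\begin{thm}\label{criterion}
Let $(f_n)$ be a bounded sequence of admissible fields in $\cN_\sigma$, all of whose profiles are admissible. Then
$$
\limsup_{n\to\infty}K(f_n)=\sup\big\{K(g):\ g\mbox{ is a profile of }(f_n)\big\}.
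$$
In particular, if the right-hand side is finite, then $f_n\in\cG$ for large $n$.
\end{thm}

\begin{proof}
The inequality $\ge$ follows from Lemma~\ref{lemcomp} and the invariance of $K$. To prove the other one, let $K_1$ be a real number strictly larger than the right-hand side, so that $K_1>1$. Suppose that $K(f_n)>K_1$ along a subsequence. Let $M$ bound the sequence in $\cN_\sigma$, and let $u_n,\alpha_n,\rho_n$ be associated with $f_n$.

\smallskip\noindent
{\bf Step 1. Choice of a point and a scale.} By Lemma~\ref{lemrho}, the time $\tau_n:=\inf\{t:\rho_n(t)>K_1\}$ belongs to $(0,T^*(f_n))$. We have $\alpha_n\le CM\rho_n$ by \eqref{hm}. So the part of the integral in \eqref{volterra} over $(0,\tau_n)$ is at most $CMK_1^2$. The part over $(\tau_n,t)$ tends to $0$ as $t\downarrow\tau_n$, because $\rho_n$ is locally bounded. Hence there is $K_2$, independent of $n$, such that $\rho_n\le K_2$ up to some time strictly larger than $\tau_n$. We can thus find $(t_n,x_n)$ with
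$$
u_n^\sharp(t_n,x_n)>K_1m_{f_n}(t_n,x_n)\qquad\mbox{and}\qquad\rho_n\le K_2\ \mbox{ on }(0,t_n].
$$
Let $g_n$ and $v_n$ be the images of $f_n$ and $u_n$ under $\Lambda_{\sqrt{t_n},x_n}$. Then
\begin{equation}\label{bad}
v_n^\sharp\le K_2m_{g_n}\ \mbox{ on }(0,1]\times\R^3,\qquad v_n^\sharp(1,0)>K_1m_{g_n}(1,0).
\end{equation}
After extraction, $g_n$ converges to a profile $g$. By Lemma~\ref{lemcomp}, $m_{g_n}\to m_g$, and $v_n$ converges locally uniformly in $(0,1]\times\R^3$ to the strong solution $v$ with data $g$.

\smallskip\noindent
{\bf Step 2. The case $g\ne0$.} Then $m_g(1,0)>0$, and \eqref{bad} gives $v^\sharp(1,0)\ge K_1m_g(1,0)$. So $K(g)\ge K_1$, contrary to the choice of $K_1$.

\smallskip\noindent
{\bf Step 3. The case $g=0$.} Then $v=0$. We apply \eqref{oseen} at $(1,0)$, with $(v_n^\sharp)^2\le K_2v_n^\sharp m_{g_n}$. On $\Omega_L(1,0)$ we use Lemma~\ref{lemenv}(i). Outside that set we use $v_n^\sharp\le CK_2M$ and Lemma~\ref{lemenv}(ii). Dividing by $m_{g_n}(1,0)>0$, we obtain
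$$
K_1\le1+CK_2\sup_{\Omega_L(1,0)}v_n^\sharp+CK_2^2ML^{-\sigma}.
$$
Letting $n\to\infty$ and then $L\to\infty$ gives $K_1\le1$, again a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{proofmain}
Take $\sigma=1/(2p)$. By lower semicontinuity $u_0\in X_p$, so $K(u_0)<\infty$ by \eqref{Ku0}. Let $w_n:=u_{0,n}-u_0$. For $\delta>0$, the fields
$$
f_n^\delta:=u_0+e^{\delta\Delta}w_n
$$
are admissible, since $e^{\delta\Delta}w_n$ is bounded. Their norms in $X_p$ are at most some $M$ independent of $n$ and $\delta$.

Let $(\delta_n)$ be any sequence of positive numbers, and let $g$ be a profile of $(f_n^{\delta_n})$. Along a subsequence, $g$ is the limit of
$$
\Lambda_{\lambda_n,y_n}u_0+e^{\delta_n\lambda_n^{-2}\Delta}\Lambda_{\lambda_n,y_n}w_n .
$$
After a further extraction, $\delta_n\lambda_n^{-2}\to\delta\in[0,\infty]$ and $\Lambda_{\lambda_n,y_n}w_n\to w$, where $w$ is two-dimensional by Lemma~\ref{lem2d}. The second term then tends to $e^{\delta\Delta}w$, to be read as $0$ if $\delta=\infty$, by \eqref{hm}. We may also assume that one of the following two cases occurs.

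\smallskip\noindent
$\bullet$ The sequence $(\lambda_n,y_n)$ converges to some $(\lambda,y)\in(0,\infty)\times\R^3$. Then $w=0$, because $w_n\to0$. So $g=\Lambda_{\lambda,y}u_0$ and $K(g)=K(u_0)$.

\smallskip\noindent
$\bullet$ The sequence $(\lambda_n,y_n)$ leaves every compact subset of $(0,\infty)\times\R^3$. Then $\Lambda_{\lambda_n,y_n}u_0\to0$; this is clear for a Schwartz field and extends to $\VMO$ by density. So $g$ is two-dimensional with $\|g\|_{X_p}\le M$, and Proposition~\ref{prop2d} gives $K(g)\le C_M$.

\smallskip
In both cases $g$ is admissible. Set $K_0:=1+\max(K(u_0),C_M)$. Theorem~\ref{criterion} gives $\limsup K(f_n^{\delta_n})\le K_0-1$. Since $(\delta_n)$ is arbitrary, $\sup_{\delta>0}K(f_n^\delta)\le K_0$ for all large $n$. Fix such an $n$ and let $\delta\to0$. Lemma~\ref{lemcomp} provides a global solution $u_n$ with data $u_{0,n}$, such that
\begin{equation}\label{final}
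u_n^\sharp\le K_0\,m_{u_{0,n}},
\end{equation}
and $u_n$ is the strong solution if $u_{0,n}$ is admissible. The bound in $\cE_\infty$ follows from Lemma~\ref{lemenv}(iii). The convergence as $n\to\infty$ follows from Lemma~\ref{lemcomp}. \qed

\subsection{Proof of Corollary~\ref{threshold} and of Theorem~\ref{besov}}\label{proofcor}
Take $u_0=0$ in the argument above. All the profiles are then two-dimensional, whether or not $u_{0,n}$ tends to zero. So \eqref{final} holds for large $n$ for any divergence free sequence with $\|u_{0,n}\|_{X_p}\le M$ and $D(u_{0,n})\to0$, with $K_0$ depending only on $M$ and $p$. Corollary~\ref{threshold} follows by contradiction.

In Theorem~\ref{besov}, the sequence is bounded in $X_{\max(p,4)}$ by \eqref{embed}. By Lemma~\ref{lemosc}, all the data belong to $\VMO$, and anisotropic oscillation implies $D(u_{0,n}-u_0)\to0$. So Theorem~\ref{main} applies. \qed

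\begin{rmk}
Beyond the embedding \eqref{XinN}, the space $X_p$ was used only in Proposition~\ref{prop2d}. We do not know whether Theorem~\ref{main} holds in the larger spaces $\cN_\sigma$, which contain two-dimensional fields that are not admissible.
\end{rmk}

\section{Optimality of the range}\label{secsharp}

We use the transfer from high to low frequencies found by Bourgain and Pavlovi\'c \cite{BP}. The idea of prescribing the low frequency part through the mean stress of the oscillation is taken from \cite{CP,Pa}. In \cite{Pa} it produces arbitrarily large shear flows on the torus, from data bounded in $B^{-1}_{\infty,1}$. Here the target is an arbitrary solution, and the oscillation has to be horizontal.

\subsection{The effect of one plane wave}
Let $a,b$ be smooth real fields with $a^1=b^1=0$. We assume that they are either compactly supported in $\R^3$, or independent of $x_3$ and compactly supported in $x_h$. Set
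$$
\begin{gathered}
A_\lambda:=(a\sin\lambda x_1-b\cos\lambda x_1)\times e_1,\qquad f_\lambda:=\curl A_\lambda,\\
\psi:=-\tfrac14\PP\dive(a\otimes a+b\otimes b).
\end{gathered}
$$
With $c:=a-ib$ and a smooth field $d$ independent of $\lambda$, we have
\begin{equation}\label{flambda}
f_\lambda=\re\big(e^{i\lambda x_1}(\lambda c+d)\big).
\end{equation}

\begin{lem}\label{wave}
Let $v$ be the strong solution with data $\psi$, and let $T<T^*(\psi)$. For large $\lambda$ one has $T^*(f_\lambda)>T$, and the strong solution $u_\lambda$ with data $f_\lambda$ satisfies
$$
\sup_{0<t\le T}t^{\frac14}\big\|u_\lambda(t)-e^{-\lambda^2t}f_\lambda-v(t)\big\|_{L^\infty}\le C\lambda^{-\frac12},
$$
with $C$ independent of $\lambda$.
\end{lem}

\begin{proof}
Call a field $E$ \emph{negligible} if $t^{1/4}\|E(t)\|_{L^\infty}\lesssim\lambda^{-1/2}$ on $(0,T]$. Since $\lambda e^{-\lambda^2s}\le\lambda^{-1/2}s^{-3/4}$, the field $\int_0^te^{(t-s)\Delta}\PP\dive F\,ds$ is negligible whenever $\|F(s)\|_{L^\infty}\lesssim\lambda e^{-\lambda^2s}$.

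Let $V:=e^{-\lambda^2t}f_\lambda$. As $v$ is bounded, $B(V,v)$ and $B(v,V)$ are negligible. So is $e^{t\Delta}f_\lambda-V$, because
$$
(\partial_t-\Delta)V=-e^{-\lambda^2t}\curl(\lambda^2+\Delta)A_\lambda\qquad\mbox{and}\qquad(\lambda^2+\Delta)A_\lambda=O(\lambda).
$$
Next, \eqref{flambda} gives
$$
V\otimes V=\frac{\lambda^2}2e^{-2\lambda^2t}\Big(a\otimes a+b\otimes b+\re(e^{2i\lambda x_1}c\otimes c)+O(\lambda^{-1})\Big).
$$
Since $c^1=0$, we have $\dive(e^{2i\lambda x_1}c\otimes c)=e^{2i\lambda x_1}\dive(c\otimes c)$. An integration by parts shows that the primitive of this field in $x_1$ is $O(\lambda^{-1})$. Up to a negligible field, $B(V,V)$ therefore equals
$$
\int_0^t2\lambda^2e^{-2\lambda^2s}e^{(t-s)\Delta}\psi\,ds .
$$
This differs from $e^{t\Delta}\psi$ by at most $e^{-2\lambda^2t}\|\psi\|_{L^\infty}+\lambda^{-2}\|\Delta\psi\|_{L^\infty}$, which is negligible.

Thus $w:=u_\lambda-V-v$ satisfies $w=E+B(V+v,w)+B(w,V+v)+B(w,w)$ with $E$ negligible. The function $z(t):=t^{1/4}\|w(t)\|_{L^\infty}$ is continuous and vanishes at $0$. As long as $z\le1$,
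$$
z(t)\le C\lambda^{-\frac12}+\int_0^t\Big(\frac st\Big)^{\frac14}\Big(1-\frac st\Big)^{-\frac12}\beta(s)z(s)\frac{ds}s,\qquad
\beta(s):=C\big(\lambda\sqrt s\,e^{-\lambda^2s}+s^{\frac14}\big).
$$
The integral $\int_0^T\beta^4\,ds/s$ is bounded independently of $\lambda$. Lemma~\ref{gronwall} with $\sigma=\frac14$ gives $z\le C\lambda^{-1/2}$. For large $\lambda$, a continuity argument extends $u_\lambda$ and this bound up to time $T$.
\end{proof}

\subsection{Proof of Theorem~\ref{sharp}(i)}
Define
$$
\Pi(x):=\int_{-\infty}^{x_1}\varphi^1(y,x_2,x_3)\,dy,\qquad
\zeta:=\frac1{2\pi(x_2-ix_3)}*(\varphi^2+i\varphi^3),
$$
where the convolution is in $(x_2,x_3)$. Then $(\partial_2-i\partial_3)\zeta=\varphi^2+i\varphi^3$. Both functions are $O((1+|x_3|)^{-1})$, and all their derivatives are bounded. The symmetric matrix
$$
S:=\begin{pmatrix}\re\zeta-\Pi&\im\zeta\\ \im\zeta&-\re\zeta-\Pi\end{pmatrix}
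$$
acts on the span of $e_2,e_3$. Extended by zero on $e_1$, it satisfies $\dive S=\varphi-\nabla\Pi$.

Choose a constant $\mu$ so large that $H:=\mu^2\mathrm{Id}_2-4S$ is uniformly positive definite, and let $a,b$ be the columns of $H^{1/2}$. Then $a\otimes a+b\otimes b=H$. The fields $a-\mu e_2$ and $b-\mu e_3$ are $O((1+|x_3|)^{-1})$, with bounded derivatives.

Let $\chi\in C_c^\infty(\R^3)$ equal $1$ near $0$, and let $\chi_L:=\chi(\cdot/L)$ for $L\ge1$. We apply Lemma~\ref{wave} to $\chi_La$ and $\chi_Lb$, and call $f_{L,\lambda}$, $\psi_L$, $c_L$, $d_L$ the corresponding fields. We have
$$
\psi_L=\PP\Big(\chi_L^2\varphi+\big(\Pi\,\mathrm{Id}_3-\tfrac14H\big)\nabla\chi_L^2\Big).
$$
The second term in the bracket is $O(L^{-1/4})$ in $W^{1,4}(\R^3)$. So $\psi_L\to\varphi$ in $W^{1,4}\subset L^\infty$. Consequently the solution with data $\psi_L$ converges to $v$ uniformly on $[0,T]\times\R^3$, for each $T<T^*(\varphi)$.

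Let us estimate the blocks of $f_{L,\lambda}$. The field $c_L$ is the sum of $\mu\chi_L(e_2-ie_3)$ and of a field bounded in $L^\infty(\R^2;L^2(\R))\cap W^{1,\infty}$ uniformly in $L$. By Bernstein's inequality,
$$
\|\Delta_j^vc_L\|_{L^\infty}\lesssim\min\big(2^jL,(2^jL)^{-1}\big)+\min\big(2^{j/2},2^{-j}\big),
$$
which is bounded in $\ell^q$ uniformly in $L$. For the boundedly many $k$ such that $\lambda/8\le2^k\le8\lambda$, formula \eqref{flambda} gives
$$
2^{-k}\|\Delta_k^h\Delta_j^vf_{L,\lambda}\|_{L^\infty}\lesssim\|\Delta_j^vc_L\|_{L^\infty}+\lambda^{-1}\|\Delta_j^vd_L\|_{L^\infty}.
$$
For the other $k$, the decay of $\widehat{c_L}$ and $\widehat{d_L}$ bounds the left-hand side by $C_L\lambda2^{k+j}(\lambda+2^k+2^j)^{-10}$. Hence $\limsup_{\lambda\to\infty}\|f_{L,\lambda}\|_{\cB_{\infty,q}}$ is bounded independently of $L$. Moreover, for fixed $L$ and $N$, the supremum in Definition~\ref{defosc} tends to $0$ as $\lambda\to\infty$, and so does $\|f_{L,\lambda}\|_{H^{-2}}$.

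It remains to take $T_n\uparrow T^*(\varphi)$, then $L_n$ large enough, and then $\lambda_n$ large enough. By Lemma~\ref{wave} and the estimates above, $f_n:=f_{L_n,\lambda_n}$ has the required properties. The inclusion $\cB_{\infty,q}\subset\BMO$ and the fact that $D(f_n)\to0$ come from Lemma~\ref{lemosc}. \qed

\subsection{Proof of Theorem~\ref{sharp}(ii)}
Take $a=\phi(x_h)e_2$ and $b=0$, with $\phi\in C_c^\infty(\R^2)$ nonzero. Then $f_\lambda$ depends only on $x_h$, has zero third component, and tends to $0$ in the sense of distributions. The field $\psi\in L^2(\R^2)$ is nonzero, since its vorticity is $-\frac14\partial_1\partial_2\phi^2$. By Proposition~\ref{prop2d}, $f_\lambda$ and $\psi$ belong to $\cG$. By Lemma~\ref{wave}, $u_\lambda$ converges locally uniformly in $(0,\infty)\times\R^3$ to the nonzero solution with data $\psi$.

Let $\chi\in C_c^\infty(\R)$ equal $1$ on $[-1,1]$, and define the divergence free fields
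$$
f_{\lambda,N}(x):=f_\lambda(x_h)\,\frac1N\sum_{i=N+1}^{2N}\chi(2^{-i}x_3).
$$
We have $2^{j/p}\|\Delta_j^v[\chi(2^{-i}\cdot)]\|_{L^p(\R)}=\gamma_{i+j}$ for a fixed $\gamma\in\ell^1(\ZZ)$. Young's inequality gives $\|f_{\lambda,N}\|_{\cB_{p,q}}\le C_\lambda N^{\frac1q-1}$, which tends to $0$ as $N\to\infty$.

For fixed $\lambda$, the sequence $(f_{\lambda,N})_N$ is bounded in $L^\infty(\R;L^2(\R^2))\subset X_4$, and $D(f_{\lambda,N})\to0$ by Lemma~\ref{lemosc}. By Section~\ref{proofcor}, these fields belong to $\cG$ and their solutions satisfy \eqref{final} for large $N$. Since $f_{\lambda,N}=f_\lambda$ for $|x_3|\le2^N$, Lemma~\ref{lemcomp} shows that these solutions converge locally uniformly to $u_\lambda$. So the sequence $f_{n,N_n}$ has the required properties if $N_n$ grows fast enough. It is anisotropically oscillating because it tends to $0$ in $\cB_{p,q}\subset\cB_{\infty,\infty}$. \qed

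\appendix

\section{The Navier-Stokes equations in $\cB_{p,1}$}\label{appprop}

Let $1\le p<\infty$. The space $\cA:=\dot B^{2/p,1/p}_{p,1}$ is a Banach algebra contained in $L^\infty$. Let $\widetilde L^2_T\cA\subset L^2((0,T);\cA)$ be the space in which the time norm is taken before the sum over the blocks. We use the following facts from \cite[Theorem~4 and its proof]{BG}:
\begin{equation}\label{BGest}
\|e^{t\Delta}f\|_{\widetilde L^2_T\cA}\lesssim\|f\|_{\cB_{p,1}},\qquad
\|B(u,u)\|_{\widetilde L^2_T\cA}\lesssim\|u\|^2_{L^2((0,T);\cA)} .
\end{equation}
A divergence free $f\in\cB_{p,1}$ generates, by Picard iteration, a unique maximal solution belonging to $\widetilde L^2_T\cA$ for all $T<T_\cA$. If $T_\cA<\infty$, this norm blows up as $T\to T_\cA$. If $p=1$, the solution belongs to the class $\mathcal S_{1,1}(T_\cA)$ of \cite{BG}.

\begin{prop}
This solution is the strong solution $u$ with data $f$, and $T_\cA=T^*(f)$.
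\end{prop}

\begin{proof}
Introduce the quantities
$$
|a|_h:=\sum_k2^{\frac{2k}p}\|\Delta_k^ha\|_{L^p(\R^2;L^\infty(\R))},\qquad
|a|_v:=\sum_j2^{\frac jp}\|\Delta_j^va\|_{L^p(\R;L^\infty(\R^2))}.
$$
Both are at most $C\|a\|_\cA$, by Bernstein's inequality. We claim that
\begin{equation}\label{tame}
\begin{gathered}
|a\otimes a|_h\lesssim\|a\|_{L^\infty}|a|_h,\qquad|a\otimes a|_v\lesssim\|a\|_{L^\infty}|a|_v,\\
\|a\otimes a\|_\cA\lesssim\|a\|_{L^\infty}\|a\|_\cA+|a|_h|a|_v .
\end{gathered}
\end{equation}
Let $S^h_k$, $S^v_j$ be the low frequency cut-offs, and write $ab=\sum_k(S^h_{k+1}a\,\Delta_k^hb+\Delta_k^ha\,S_k^hb)$. The $k$-th term has horizontal spectrum in a ball of radius $C2^k$. As $2/p>0$, the first bound follows by summation. The second is proved in the same way.

For the third bound we use this decomposition in both variables. The terms in which $\Delta_k^h$ and $\Delta_j^v$ fall on the same factor contribute $\|a\|_{L^\infty}\|a\|_\cA$. The others contribute $|a|_h|a|_v$, because, up to shifts of the indices,
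$$
\|\Delta_k^hS_j^va\otimes S_k^h\Delta_j^va\|_{L^p}\lesssim\|\Delta_k^ha\|_{L^p(\R^2;L^\infty(\R))}\|\Delta_j^va\|_{L^p(\R;L^\infty(\R^2))}.
$$

The two solutions are limits of the same Picard iterates, so they agree on some interval $(0,t_0]$. We may choose $t_0$ such that $u(t_0)\in\cA$. The kernel of $e^{t\Delta}\PP\dive$ has $L^1$ norm $Ct^{-1/2}$, which bounds its action for each of the three translation invariant norms above. In particular (NS) is locally well posed in $\cA$, with a life span bounded below in terms of the norm. The solution starting from $u(t_0)$ is bounded, so it equals $u$.

Let $T<T^*(f)$. Since $u$ is bounded on $[t_0,T]\times\R^3$, \eqref{tame} gives linear integral inequalities with kernel $(t-s)^{-1/2}$, first for $|u|_h$ and $|u|_v$, and then for $\|u\|_\cA$. So $\|u(t)\|_\cA$ stays bounded on $[t_0,T]$. By \eqref{BGest}, $u\in\widetilde L^2_T\cA$. Thus $T_\cA\ge T^*(f)$, and the two solutions agree up to $T^*(f)$.

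If we had $T_\cA>T^*(f)$, then $u$ would belong to $L^2((0,T^*);L^\infty)$. This contradicts the lower bound $\|u(t)\|_{L^\infty}\ge c(T^*-t)^{-1/2}$.
\end{proof}

\section{Comparison of the function spaces}\label{appspaces}

We use Bernstein's inequalities, and the bound
\begin{equation}\label{heatblock}
\|e^{t\Delta}\Delta_k^h\Delta_j^vf\|_{L^p}\lesssim e^{-ct(4^k+4^j)}\|\Delta_k^h\Delta_j^vf\|_{L^p},
\end{equation}
see \cite[Appendix~B]{BG}.

\begin{proof}[Proof of \eqref{XinN}]
Let $s\le R^2$. For $s'\in(s/4,s/2)$, the heat kernel at time $s-s'$ is at most a constant times the heat kernel at time $s$. So $|e^{s\Delta}f|\lesssim e^{s\Delta}|e^{s'\Delta}f|$. Averaging in $s'$, and using the inequalities of Minkowski and H\"older, we get
$$
\|e^{s\Delta}f\|_{L^p(B_R(x))}\lesssim s^{-\frac1r}R^{\frac1p}\|f\|_{X_p}.
$$
Hence $\fint_{B_R(x)}h_f(s)\lesssim(s/R^2)^{1/p}\|f\|_{X_p}$.
\end{proof}

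\begin{proof}[Proof of \eqref{embed}]
We have $\cB_{p_1,q}\subset\cB_{p,1}$. By \eqref{heatblock},
$$
\|f\|_{X_p}\lesssim\|e^{t\Delta}f\|_{L^r(\R^+;L^\infty(\R;L^p(\R^2)))}\lesssim\sum_{j,k}2^{-\frac{2k}r+\frac jp}\|\Delta_k^h\Delta_j^vf\|_{L^p}=\|f\|_{\cB_{p,1}} .
$$
If $f\in\dot B^{-1+3/p}_{p,\infty}$, then $\|e^{t\Delta}f\|_{L^p}\lesssim t^{-\frac1r+\frac1{2p}}$, and the norm of this function in $L^r(0,R^2)$ is $CR^{1/p}$.

The inclusion $L^\infty(\R;L^2(\R^2))\subset\dot M^{2,3}$ is clear. Finally let $f$ have norm $1$ in $\dot M^{2,3}$, and write $f=f_1+f_2$ with $f_1:=f\mathbf 1_{B_{2R}(x)}$. Summing over dyadic annuli gives $|e^{t\Delta}f_2|\lesssim R^{-1}$ on $(0,R^2)\times B_R(x)$. The field $e^{t\Delta}f_1$ is bounded in $\dot M^{2,3}\subset\dot B^{-1}_{\infty,\infty}$. The refined Sobolev inequality $\|g\|_{L^4}^2\lesssim\|g\|_{\dot B^{-1}_{\infty,\infty}}\|\nabla g\|_{L^2}$ (see \cite[Theorem~2.42]{BCD}) then gives
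$$
\int_0^\infty\|e^{t\Delta}f_1\|_{L^4}^4\,dt\lesssim\|f_1\|_{L^2}^2\lesssim R .
$$
Together these two bounds show that $\|f\|_{X_4}\lesssim1$.
\end{proof}

\begin{lem}\label{lemosc}
One has $\cB_{\infty,1}\subset\BMO$, and $\cB_{p,1}\subset\VMO$ for $p<\infty$. If $(f_n)$ is bounded in $\cB_{\infty,\infty}$ and anisotropically oscillating, then $D(f_n)\to0$.
\end{lem}

\begin{proof}
By \eqref{heatblock}, $\|f\|_{\BMO}\lesssim\|e^{t\Delta}f\|_{L^2(\R^+;L^\infty)}\lesssim\|f\|_{\cB_{\infty,1}}$. For $p<\infty$, the Schwartz class is dense in $\cB_{p,1}\subset\cB_{\infty,1}$. This proves the two inclusions. Using \eqref{heatblock} again,
$$
\begin{aligned}
t\|\partial_3e^{t\Delta}f\|_{L^\infty}&\lesssim\sum_{j,k}t\,2^{j+k}e^{-ct(4^j+4^k)}\,2^{-k}\|\Delta_k^h\Delta_j^vf\|_{L^\infty}\\
&\lesssim\sum_{\ell\in\ZZ}2^{-|\ell|}\sup_{j-k=\ell}2^{-k}\|\Delta_k^h\Delta_j^vf\|_{L^\infty}.
\end{aligned}
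$$
For $f=f_n$, the last sum tends to $0$ by dominated convergence.
\end{proof}

\end{document}
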